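# Radiation formulas to all orders in 1/c for the Vlasov–Maxwell and Vlasov–Nordström systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Kunze, Rein and Rendall derived the leading term, as $c\to\infty$, of the power radiated by a collisionless gas. They worked on a bounded time interval and assumed the existence of retarded solutions with bounds uniform in $c$. We construct retarded solutions and prove a complete asymptotic expansion of the power. On bounded time intervals the smooth, compactly supported data are arbitrary. If the Newtonian solution disperses, the retarded solution is global, the remainders are integrable in time, and the expansion gives the total energy lost by the matter. No smallness is required. In particular, we prove the quadrupole formula for a one-species plasma.

## 1. Introduction

### 1.1 The systems

Put $\varepsilon=1/c$, $\langle t\rangle=\sqrt{1+t^2}$, $\gamma=(1+\varepsilon^2|p|^2)^{-1/2}$, $\hat p=\gamma p$, and
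$$G\psi(t,x)=\int\psi(t-\varepsilon|x-y|,y)\frac{dy}{|x-y|}.$$

**(M) Vlasov–Maxwell.** There are finitely many species, with masses $m_a>0$, charges $q_a$ and ratios $e_a=q_a/m_a$. With $p$ the momentum per unit mass,
$$\partial_tf_a+\hat p\cdot\nabla_xf_a+e_a(E+\varepsilon\hat p\times B)\cdot\nabla_pf_a=0,$$
$$E=-\nabla G\rho-\varepsilon^2\partial_tG\mathbf j,\qquad B=\varepsilon\nabla\times G\mathbf j,\qquad(\rho,\mathbf j)=\sum_aq_a\int(1,\hat p)f_a\,dp.$$
We write $F=(E,B)$. The energy flux of the field is $\mathcal S=\frac c{4\pi}E\times B$.

**(N) Vlasov–Nordström.** There is one species, and we set $m_a=q_a=e_a=1$. With $S=\partial_t+\hat p\cdot\nabla_x$,
$$Sf-[(S\phi)p+c^2\gamma\nabla\phi]\cdot\nabla_pf=4(S\phi)f,\qquad\phi=-\varepsilon^2U,\quad U=G\mu,\quad\mu=\int\gamma f\,dp.$$
We write $F=(E,b)=(\nabla U,\varepsilon\partial_tU)$. The energy flux is $\mathcal S=-\frac c{4\pi}bE$.

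Fix a datum $0\le f^\circ_a\in C_c^\infty(\mathbb R^6)$, independent of $c$. A *solution on an interval* $I\ni0$ is a function $f\in C^1(\mathbb R\times\mathbb R^6)$ with $f(0)=f^\circ$ such that:

- for some $\Lambda<c$, $f$ vanishes unless $|p|\le\Lambda$ and $|x|\le\Lambda\langle t\rangle$;
- its retarded field $F$ is $C^1$, and the Vlasov equation holds for $t\in I$.

For $I=\mathbb R$ these are the retarded systems of [1]. If $I$ is bounded below, the earlier values of $f$ are the history that a delay equation requires.

The power per solid angle through the sphere of radius $r$, its limit, and the total power are
$$\mathcal P_r(u,\omega)=r^2\,\omega\cdot\mathcal S(u+\varepsilon r,r\omega),\qquad\mathcal P=\lim_{r\to\infty}\mathcal P_r,\qquad P(u)=\int_{S^2}\mathcal P\,d\omega.$$

The Newtonian limit is the Vlasov–Poisson system
$$\partial_tf_{0,a}+p\cdot\nabla_xf_{0,a}+e_aE_0\cdot\nabla_pf_{0,a}=0,\qquad E_0=\mp\nabla(|x|^{-1}*\rho_0),\qquad f_0(0)=f^\circ,$$
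where $(\rho_0,\mathbf j_0)=\sum q_a\int(1,p)f_{0,a}\,dp$. Upper signs refer to (M). This system has a unique global smooth solution, compactly supported on bounded time intervals (Pfaffelmoser, Lions–Perthame, Schaeffer; see [9]). Set $F_0=(E_0,0)$ and
$$D=\int x\rho_0,\qquad Q=\int(3x\otimes x-|x|^2\mathrm{Id})\rho_0,\qquad K=\tfrac12\sum m_a\iint|p|^2f_{0,a},$$
$$\mathsf m=\tfrac12\int x\times\mathbf j_0,\qquad\mathsf a=\tfrac1{10}\int\big((x\cdot\mathbf j_0)x-2|x|^2\mathbf j_0\big).$$
We write $|Q|^2=\sum Q_{ik}^2$.

### 1.2 Known results

The best radiation formulas known to me are those of Bauer, Kunze, Rein and Rendall [1]. They assume that global retarded solutions exist, with momentum support and derivatives up to second order bounded uniformly in $c$. For bounded $u$ they prove
$$\text{(M)}\quad\mathcal P_r=\frac{|\omega\times\ddot D|^2}{4\pi c^3}+O(c^{-4}+c^{-1}r^{-1}+r^{-2}),\qquad\quad\text{(N)}\quad\mathcal P_r=\frac{(\partial_u\mathcal R)^2}{4\pi c^5}+O(c^{-6}+r^{-1}),$$
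with an explicit Newtonian quantity $\mathcal R$. For a one-species plasma $\ddot D=0$, so their result is only an upper bound.

Calogero [2] constructed global solutions of (M) for small data and proved a Bondi-type energy loss formula. It is remarked in [1] that his arguments verify their assumptions for (M) with small data.

Post-Newtonian approximations on bounded time intervals are known through order $c^{-3}$ for (M) and order $c^{-2}$ for (N) [3, 4]. Where these concern retarded solutions, existence and bounds are assumed. Related work treats long times near homogeneous equilibria [5], the limit $c\to\infty$ of scattering states for short-range potentials [6], and the Einstein–Vlasov quadrupole formula under assumptions on the solution [7].

### 1.3 New results

Consider the following condition on the Newtonian solution:
$$\sup_{t\in I}\ \langle t\rangle^3\Big\|\int f_{0,a}(t,\cdot,p)\,dp\Big\|_\infty<\infty\quad\text{for every }a.\tag{D}$$
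**For bounded $I$ it holds for every datum.**

**Theorem 1.** *Let $I\ni0$ be a closed interval on which (D) holds. For all large $c$, the system (M), respectively (N), has a solution on $I$, with $\Lambda$ independent of $c$, that has the properties below. Here $t,u\in I$, and $n\ge3$ and $\delta>0$ are arbitrary. The constants and the lower bound on $c$ depend only on $n$, $\delta$, $I$, the datum, and the masses and charges.*

**(i)** *The functions $f$ and $F$ are $C^n$ jointly in their variables and $\varepsilon$, up to $\varepsilon=0$, where they equal $f_0$ and $F_0$. Locally uniformly, $f=f_0+\varepsilon^2f_2+O(\varepsilon^3)$. For $|x|\le\Lambda\langle t\rangle$ and $|\alpha|+l\le n$,*
$$|\partial^\alpha_{t,x}\partial_\varepsilon^lF|\le C\langle t\rangle^{-2-|\alpha|+\delta}.$$

**(ii)** *There are functions $\mathcal P^{(l)}(u,\omega)=O(\langle u\rangle^{-4+\delta})$, independent of $c$ and obtained from $f_0$ by solving linear equations, such that*
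$$\Big|\mathcal P-\sum_{l=3}^{n-1}c^{-l}\mathcal P^{(l)}\Big|\le Cc^{-n}\langle u\rangle^{-4+\delta}.$$

**(iii)** *For $r\ge c\langle u\rangle$, the difference $|\mathcal P_r-\mathcal P|$ is at most $Cc^{-2}r^{-1}$ for (M), and at most $C(c^{-2}r^{-1}+r^{-2})$ for (N).*

**(iv)** *For (M), $4\pi\mathcal P^{(3)}=|\omega\times\ddot D|^2$. With $D_2=\sum q_a\iint xf_{2,a}$,*
$$P=\frac{2|\ddot D|^2}{3c^3}+\frac1{c^5}\Big[\frac{|\dddot Q|^2}{180}+\frac23|\ddot{\mathsf m}|^2+\frac43\ddot D\cdot(\ddot D_2-\dddot{\mathsf a})\Big]+O(c^{-6}\langle u\rangle^{-4+\delta}).\tag{1.1}$$
*If all $e_a$ are equal, in particular for one species, then*
$$P=\frac{|\dddot Q|^2}{180\,c^5}+O(c^{-7}\langle u\rangle^{-4+\delta}).\tag{1.2}$$
*For (N), $\mathcal P^{(3)}=\mathcal P^{(4)}=0$, $4\pi\mathcal P^{(5)}=(\frac83\dot K-\frac16\omega\cdot\dddot Q\omega)^2$, and*
$$P=\frac1{c^5}\Big[\frac{64}9\dot K^2+\frac{|\dddot Q|^2}{270}\Big]+O(c^{-7}\langle u\rangle^{-4+\delta}).\tag{1.3}$$

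**Theorem 2.** *Assume (D) with $I=\mathbb R$. The matter energy $\mathcal E(t)=c^2\sum m_a\iint\gamma^{-1}f_a$ of this solution has limits at $\pm\infty$, and for every $n$*
$$\mathcal E(-\infty)-\mathcal E(+\infty)=\int_{\mathbb R}P\,du=\sum_{l=3}^{n-1}c^{-l}\iint\mathcal P^{(l)}d\omega\,du+O(c^{-n}).$$
*For large $c$, this is the unique family of solutions on $\mathbb R$ for which $\langle t\rangle^2|F|+\langle t\rangle^{5/2}|\nabla_{t,x}F|$ is bounded on each set $\{|x|\le R\langle t\rangle\}$, uniformly as $c\to\infty$.*

**Theorem 3.** *Let the datum and $T>0$ be arbitrary. Consider any family of solutions on $[-T-1,T+1]$ with $\Lambda$ independent of $c$. For (N), assume also that $f$ is bounded on this interval uniformly in $c$. Then (ii)–(iv) hold for $|u|\le T$, with the same coefficients. The constants now also depend on these bounds.*

The hypotheses of [1] imply those of Theorem 3, which needs no uniform bounds on derivatives or fields. By (iii), the leading formulas hold once $r\gg c$ for (M) and $r\gg c^3$ for (N). The errors in [1] require $r\gg c^2$ and $r\gg c^5$.

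On $\mathbb R$, condition (D) is stable under $C^4$-small perturbations supported in a fixed compact set (Remark 6). It therefore holds for:

- small data;
- large nearly neutral plasma data, since $\sum q_af_a^\circ=0$ gives free streaming;
- all data near a spherically symmetric one-species plasma datum of any size, since such data satisfy (D) by [10].

I do not claim (D) on $\mathbb R$ for all plasma data, and it fails for gravitational steady states.

**Method and credit.** We treat $\varepsilon$ as an additional variable, of either sign, and prove that the solution is differentiable in it. The expansion is then Taylor's theorem. To close the estimates for large data and all times, we estimate the field of nearby matter in Eulerian variables and that of distant matter in Lagrangian variables.

The field representation is that of Liénard–Wiechert and Glassey–Strauss [11]. The dispersion argument is in the spirit of Bardos–Degond [12]. The idea that a small delay selects a smooth, attracting family of solutions comes from the theory of delay equations (Ryabov, Driver; see [8]). The formal multipole calculus is classical [13].

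## 2. A common form of the two systems

Use the velocity $v=\hat p$ as variable and put $\beta=\varepsilon v$. Define $h_a\,dv=f_a\,dp$ for (M) and $h\,dv=\gamma f\,dp$ for (N). Both Vlasov equations take the form
$$\partial_th_a+v\cdot\nabla_xh_a+\nabla_v\cdot\big(\chi L_a(\beta)F\,h_a\big)=\varepsilon\chi\,\ell(\beta)F\,h_a\tag{2.1}$$
with $\chi=1$. The linear maps $L_a$ and $\ell$ are
$$\begin{aligned}\text{(M)}\quad&L_aF=e_a\sqrt{1-|\beta|^2}\,\big(E+\beta\times B-(\beta\cdot E)\beta\big),&&\ell=0,\\ \text{(N)}\quad&LF=(1-|\beta|^2)(E+b\beta),&&\ell F=-(1+|\beta|^2)b-2\beta\cdot E.\end{aligned}$$
Indeed, $\dot v=\gamma(\mathrm{Id}-\beta\otimes\beta)\dot p$. For (N), the measure $f\,dx\,dp$ grows along the flow at the rate $S\phi=-\varepsilon(b+\beta\cdot E)$, while $\dot\gamma/\gamma=-\varepsilon(\beta\cdot E+|\beta|^2b)$.

For small $|\varepsilon|$, the datum $h^\circ$ is smooth in $(x,v,\varepsilon)$ and supported in a fixed set $Z=\{|x|,|v|\le R_0\}$, with $R_0\ge1$.

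From now on $\chi=\chi(t)$ is a smooth function with values in $[0,1]$. Given any $C^1$ field $F$, define the characteristics starting from $z\in Z$ at time $0$ by
$$\dot X=V,\qquad\dot V=\chi L_aF,\qquad\dot w=\varepsilon\chi\,\ell F\,w,\quad w(0)=1.$$
The solution $h_a(t)$ of (2.1) is the image of $wh_a^\circ\,dz$ under $z\mapsto(X,V)$. Let $\Phi F=\Phi_\varepsilon F$ be the retarded field generated by this $h$. We seek a fixed point of $\Phi$. All these definitions also make sense for $\varepsilon\le0$.

**Lemma 1.** *Suppose $|\varepsilon V|\le\frac12$. There are kernels $A_a,\tilde A_a$, smooth on $S^2\times\{|\beta|<1\}$, with $A_a(\mathbf n,0)=(\pm q_a\mathbf n,0)$, such that*
$$\Phi F(t,x)=\int\Big[\frac{H(s,y,\mathbf n)}{|x-y|^2}+\varepsilon^2\frac{J(s,y,\mathbf n)}{|x-y|}\Big]dy.\tag{2.2}$$
*Here $s=t-\varepsilon|x-y|$, $\mathbf n=(x-y)/|x-y|$, and*
$$H=\sum_a\int A_a(\mathbf n,\varepsilon v)h_a\,dv,\qquad J=\chi\sum_a\int\tilde A_a(\mathbf n,\varepsilon v)F\,h_a\,dv.$$

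*Proof.* Each characteristic has a unique retarded time $s=t-\varepsilon|x-X(s)|$. We have
$$\iint(\psi h)(t-\varepsilon|x-y|,y,v)\,dv\,dy=\int_Z\frac{\psi(s,X,V)\,w}{1-\varepsilon\mathbf n\cdot V}\,h^\circ\,dz,\tag{2.3}$$
with the right side evaluated at that time. To see this, first let $\psi$ be continuous and vanish near $y=x$. Integrate against a test function of $t$ and change variables from $t$ to $s$. Along a characteristic, $dt=(1-\varepsilon\mathbf n\cdot V)ds$. Since $\{z:X(t,z)=x\}$ is a null set, monotone convergence extends (2.3) to the singular integrands used here.

Each component of $\Phi F$ is therefore a linear combination of the derivatives $(\varepsilon\partial_t,\nabla)$ of
$$\int_Z\frac{(1,\beta)\,w}{|x-X|(1-\mathbf n\cdot\beta)}\,h^\circ\,dz,\qquad\beta=\varepsilon V.$$
We have $(\varepsilon\partial_t,\nabla)s=\varepsilon(1,-\mathbf n)/(1-\mathbf n\cdot\beta)$. Hence the derivatives of $x-X(s)$ are smooth functions of $(\mathbf n,\beta)$. Those of $\beta$ and $\log w$ are smooth functions of $(\mathbf n,\beta)$ times $\varepsilon^2\chi F$.

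The integrand is $O(|x-X(t)|^{-1})$ near the world line, and its derivatives are $O(|x-X(t)|^{-2})$. So we may differentiate under the integral in the sense of distributions. Applying (2.3) again gives (2.2). The value at $\beta=0$ is the Coulomb kernel. ∎

**Choice of $\chi$.** If $I=\mathbb R$, take $\chi=1$. Otherwise let $\chi=1$ on a neighbourhood of $I$, and let it fall to $0$ beyond each finite endpoint. The local existence time for Vlasov–Poisson with force $\chi E_0$ has a lower bound independent of $\chi\in[0,1]$. We let $\chi$ fall to $0$ within that time, after which the particles stream freely.

We keep the notation $f_0,F_0$ for this modified Newtonian solution. It is smooth, is unchanged near $I$, satisfies (D) on $\mathbb R$, and obeys $\Phi_0F_0=F_0$.

**Lemma 2.** *We have $|F_0|\le C\langle t\rangle^{-2}$ and $|\nabla_{t,x}F_0|\le C\langle t\rangle^{-3}\log(2+|t|)$.*

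*Proof.* For $\Psi=|x|^{-1}*\psi$ and $0<r_1\le r_2$ we use the standard bounds [9]
$$\|\nabla\Psi\|_\infty\le C\|\psi\|_1^{1/3}\|\psi\|_\infty^{2/3},$$
$$\|\nabla^2\Psi\|_\infty\le C\big[r_2^{-3}\|\psi\|_1+(1+\log(r_2/r_1))\|\psi\|_\infty+r_1\|\nabla\psi\|_\infty\big].$$
The first gives the bound on $F_0$, so velocities are bounded.

Let $t\ge0$; negative times are symmetric. Put
$$\varphi=2+\sum_a\big[(1+t)\|\nabla_xf_{0,a}\|_\infty+\|\nabla_vf_{0,a}\|_\infty\big].$$
Apply the second bound to $\rho_0$ and $\mathbf j_0$, with $r_2=1+t$ and $r_1=(1+t)^{-3}/\varphi$. Since $\partial_t\rho_0=-\nabla\cdot\mathbf j_0$,
$$\|\nabla_{t,x}E_0\|_\infty\le C(1+t)^{-3}y,\qquad y:=\log((1+t)\varphi).$$
The differentiated Vlasov equation gives $\varphi'\le C[(1+t)^{-1}+(1+t)\|\nabla E_0\|_\infty]\varphi$. Thus $y'\le C(1+t)^{-1}+C(1+t)^{-2}y$, and so $y\le C\log(2+t)$. ∎

## 3. Construction and regularity in $\varepsilon$

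### 3.1 Norms

Fix $M_0\ge1+\sup\langle t\rangle^2|F_0|$ and put
$$R=2\Big(R_0+\pi M_0\max_{a,\,|\beta|\le1/2}|L_a(\beta)|\Big),\qquad\Omega=\{|x|\le R\langle t\rangle\},\qquad\varepsilon_*=\frac1{8R}.$$
Suppose $|\varepsilon|\le\varepsilon_*$ and $|F|\le M_0\langle t\rangle^{-2}$ on $\Omega$. Then the characteristics from $Z$ satisfy $|V|\le R/2$ and $|X|\le R\langle t\rangle/\sqrt2$. So only the values of $F$ on $\Omega$ matter.

Write $\varepsilon=\varepsilon_0\sigma$, with $0\le\varepsilon_0\le\varepsilon_*$ and $\sigma\in[-1,1]$. We regard fields as functions of $(t,x,\sigma)\in\Omega\times[-1,1]$.

If $(t,x),(s,y)\in\Omega$ and $s=t-\varepsilon|x-y|$, then $|x-y|\le2R\langle t\rangle+|x-y|/8$. Consequently
$$|x-y|\le3R\langle t\rangle,\qquad\tfrac12\le\langle s\rangle/\langle t\rangle\le2,\qquad|s|\le|t|^+,\tag{3.1}$$
where $T^+:=T+3R\varepsilon_0\langle T\rangle$.

Fix an integer $k\ge1$ and $0<\eta\le1/(2k)$. Define
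$$[\psi]_j(t)=\max_{|\alpha|+l\le j}\ \sup_{x,\sigma}\ \langle t\rangle^{|\alpha|}|\partial_{t,x}^\alpha\partial_\sigma^l\psi|,$$
$$N_j[F](T)=\sup_{|t|\le T}\langle t\rangle^{2-j\eta}[F]_j(t),\qquad N_*[F](T)=\sup_{|t|\le T}\langle t\rangle^{2-\eta}[F]_0(t),$$
$$\mathcal I_j(T)=1+\int_0^T\langle s\rangle^{-3/2}N_j[F](s)\,ds.$$
In the coordinates $\tau=\operatorname{arsinh}t$ and $\xi=x/\langle t\rangle$, the set $\Omega$ is a cylinder. There $[\psi]_j$ is equivalent to the supremum of the derivatives of order at most $j$ in $(\tau,\xi,\sigma)$.

By Lemma 2 we can fix $M_1\ge1+N_1[F_0](\infty)$. Call $F$ *admissible* if $N_0[F]\le M_0$ and $N_1[F]\le M_1$.

In an estimate of order $j$, constants may depend on the fixed quantities above and on bounds for $N_i[F](\infty)$, $i<j$, which are assumed finite. They do not depend on $\varepsilon_0$. For $j\ge2$ they do not depend on $N_j[F]$.

### 3.2 Transport estimates

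Put $\Xi=X/\langle t\rangle$.

**Lemma 3.** *Let $F\in C^j$ be admissible, with $0\le j\le k$.*

(a) *The derivatives of $(\Xi,V,w)$ of order at most $j$ in $(\tau,\sigma)$ are bounded by $C\mathcal I_j(|t|)$.*

(b) *Uniformly in $\mathbf n$,*
$$\langle t\rangle^3[H]_j+\langle t\rangle^5[J]_j\le C\langle t\rangle^{j\eta}\big(1+N_j(|t|)\big).$$
*The same holds with any other smooth kernels in place of $A_a,\tilde A_a$.*

(c) *Let $F'$ also be admissible, and put $F_\lambda=F+\lambda(F'-F)$ for $0\le\lambda\le1$, and $N_*=N_*[F'-F]$. Then*
$$|\partial_\lambda(\Xi,V,w)|\le C\int_0^{|t|}\langle s\rangle^{-3/2}N_*\,ds,\qquad\langle t\rangle^3|\partial_\lambda H|+\langle t\rangle^5|\partial_\lambda J|\le C\langle t\rangle^\eta N_*(|t|).$$

*Proof.* We omit the species index, take $t\ge0$, and use induction on $j$. Put
$$\Gamma=\langle t\rangle^2\chi LF,\qquad\Gamma'=\langle t\rangle^2\varepsilon\chi\ell F,\qquad\Gamma''=\Gamma'-\nabla_v\cdot\Gamma.$$
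Their derivatives of order $i$ in $(\tau,\xi,v,\sigma)$ are bounded by $C\langle t\rangle^{i\eta}N_i(t)$.

**Characteristics.** The functions $\Xi$, $V$ and $\log w$ are bounded. For $j\ge1$, the chain rule and the induction hypothesis give
$$|\partial_t\partial_\sigma^j(V,\log w)|\le C\langle t\rangle^{-2+\eta}|\partial_\sigma^j(\Xi,V)|+C\langle t\rangle^{-2+j\eta}(1+N_j).$$
Also $|\partial_\sigma^j\Xi(t)|\le\sup_{[0,t]}|\partial_\sigma^jV|$. Since $j\eta\le\frac12$, Gronwall's lemma proves (a) for pure $\sigma$-derivatives. The other derivatives of order $j$ are bounded by differentiating the equations
$$\partial_\tau\Xi=V-\Xi\tanh\tau,\qquad\partial_\tau(V,\log w)=\langle t\rangle^{-1}(\Gamma,\Gamma')$$
$j-1$ times. The same Gronwall argument, with source $C\langle t\rangle^{-2+\eta}N_*$, proves the first part of (c).

**Dispersion.** We claim that two characteristics from $Z$ that meet at $(t,x)$ satisfy
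$$|\delta V(t)|\le C\langle t\rangle^{-1},\tag{3.2}$$
where $\delta$ denotes their difference.

Let $Y(s)=X(s)-sV(s)$. For $t\ge T_0\ge1$ put $\varphi=\sup_{[T_0,t]}(|\delta Y|+s|\delta V|)$. Admissibility gives $|\delta\dot V|\le Cs^{-5/2}\varphi$. We also have $\delta\dot Y=-s\,\delta\dot V$ and $t\,\delta V(t)=-\delta Y(t)$. Integrating $\delta Y$ forward from $T_0$ and $\delta V$ backward from $t$ yields
$$\varphi\le2|\delta Y(T_0)|+CT_0^{-1/2}\varphi.$$
For a fixed large $T_0$ this gives $\varphi\le C$. For $t\le T_0$, (3.2) is trivial.

**Derivatives of the distribution.** The function $g(t,y,v,\sigma)=h(t,y+tv,v,\sigma)$ solves
$$\partial_tg+\langle t\rangle^{-2}\Gamma\cdot(\nabla_v-t\nabla_y)g=\langle t\rangle^{-2}\Gamma''g.\tag{3.3}$$
In particular $|g|\le C$. We claim that
$$|\partial_y^\alpha\partial_{v,\sigma}^\nu g|\le C\langle t\rangle^{|\nu|\eta}(1+N_j(t)),\qquad|\alpha|+|\nu|=j.\tag{3.4}$$

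For $0\le m\le j$, let $\varphi_m(T)$ be the supremum of $\langle t\rangle^{-m\eta}|\partial_y^\alpha\partial_{v,\sigma}^\nu g|$ over $t\le T$, $|\nu|=m$ and $|\alpha|=j-m$. Put $\varphi_{-1}=0$.

In (3.3), $\Gamma$ and $\Gamma''$ are evaluated at $\xi=(y+tv)/\langle t\rangle$. Each $y$-derivative falling on them therefore gains a factor $\langle t\rangle^{-1}$. Applying $\partial_y^\alpha\partial^\nu_{v,\sigma}$ to (3.3) produces two kinds of source terms.

1. The coefficient of $\nabla_y$ receives $i\ge1$ derivatives, all in $(v,\sigma)$. This requires $m\ge1$. Such a term is $O(\langle t\rangle^{-1+m\eta}\varphi_{m-1})$ if $i=1$, and $O(\langle t\rangle^{-1+m\eta}(1+N_j))$ if $i\ge2$.
2. Every other term is $O\big(\langle t\rangle^{-2+\eta+m\eta}(1+N_j+\sum_{m'}\varphi_{m'})\big)$.

No product of two uncontrolled quantities occurs, because $N_1\le M_1$ and the total order of each term is at most $j+1$. Integration along characteristics gives
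$$\varphi_m(T)\le C\big(1+N_j(T)+\varphi_{m-1}(T)\big)+C\int_0^T\langle s\rangle^{-3/2}\sum_{m'}\varphi_{m'}\,ds.$$
Eliminate $\varphi_{m-1}$ successively, sum over $m$, and apply Gronwall's lemma. This proves (3.4).

Next write (3.3) as
$$\partial_\tau g=\tanh\tau\,\Gamma\cdot\nabla_yg+\langle t\rangle^{-1}(\Gamma''g-\Gamma\cdot\nabla_vg).$$
On the support of $g$ we have $|y|\le C\langle t\rangle$, so $\xi$ has bounded derivatives in $(\tau,y,v)$. Induction on the number of $\tau$-derivatives now bounds all derivatives of $g$ of order at most $j$ in $(\tau,y,v,\sigma)$ by $C\langle t\rangle^{j\eta}(1+N_j)$.

**Moments.** For $t\le1$, (b) follows directly. For $t\ge1$, write
$$\int A(\mathbf n,\varepsilon v)h\,dv=t^{-3}\int A(\mathbf n,\varepsilon v)\,g(t,y,v,\sigma)\Big|_{v=(x-y)/t}\,dy.$$
By (3.2), the integrand and its derivatives are supported in a set of $y$ of bounded measure. On that set $(x-y)/t$ has bounded derivatives in $(\tau,\xi)$. This proves (b) for $H$, and Leibniz' rule gives it for $J$.

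Finally, $\partial_\lambda g$ solves (3.3) with zero datum and an additional source. By (3.4) with $j=1$, this source is $O(\langle t\rangle^{-1+\eta}N_*)$. Hence $|\partial_\lambda g|\le C\langle t\rangle^\eta N_*$, and (3.2) gives the rest of (c). ∎

### 3.3 The field map

Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\theta\le1$, split $\Phi=\Phi^{\rm near}+\Phi^{\rm far}$. Here $\Phi^{\rm far}$ is the $H$-term of (2.2) with the extra factor $1-\vartheta(|x-y|/(\theta\langle t\rangle))$. Thus $\Phi^{\rm near}$ contains the whole $J$-term.

**Lemma 4.** *In the setting of Lemma 3, with $C$ independent of $\theta$,*
$$N_j[\Phi^{\rm near}F](T)\le C(\theta+\varepsilon_0^2)\big(1+N_j(T^+)\big),\qquad\langle t\rangle^2[\Phi^{\rm far}F]_j(t)\le C_\theta\,\mathcal I_j(|t|^+),$$
$$N_*[\Phi^{\rm near}F'-\Phi^{\rm near}F](T)\le C(\theta+\varepsilon_0^2)N_*(T^+),$$
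$$\langle t\rangle^2[\Phi^{\rm far}F'-\Phi^{\rm far}F]_0(t)\le C_\theta\int_0^{|t|^+}\langle s\rangle^{-3/2}N_*\,ds.$$

*Proof.* Substitute $y=x-\langle t\rangle\zeta$, so that $s=t-\varepsilon\langle t\rangle|\zeta|$ and $\mathbf n=\zeta/|\zeta|$. By (3.1),
$$\Phi^{\rm near}F=\int_{|\zeta|\le3R}\Big[\langle t\rangle\frac{\vartheta(|\zeta|/\theta)}{|\zeta|^2}H(s,y,\mathbf n)+\frac{\varepsilon^2\langle t\rangle^2}{|\zeta|}J(s,y,\mathbf n)\Big]d\zeta.$$
For fixed $\zeta$ we have $|\partial_{t,x}^\alpha\partial_\sigma^l(s,y)|\le C\langle t\rangle^{1-|\alpha|}$. Moreover $\int_{|\zeta|\le\theta}|\zeta|^{-2}d\zeta=4\pi\theta$. The chain rule, (3.1) and Lemma 3(b),(c) give both estimates for $\Phi^{\rm near}$.

For the far part, (2.3) gives
$$\langle t\rangle^2\Phi^{\rm far}F=\sum_a\int_Z\frac{(1-\vartheta(|\zeta|/\theta))\,A_a(\mathbf n,\varepsilon V)}{|\zeta|^2(1-\varepsilon\mathbf n\cdot V)}\,w\,h_a^\circ\,dz.$$
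Here $V$ and $w$ are taken at $s=t-\varepsilon\langle t\rangle|\zeta|$, and $\zeta$ solves
$$\zeta=\xi-\langle t\rangle^{-1}X\big(t-\varepsilon\langle t\rangle|\zeta|\big).$$
The $\zeta$-derivative of the right side is $\varepsilon V\otimes\mathbf n$, of norm at most $1/16$. For $\theta/2\le|\zeta|\le3R$, Lemma 3(a) bounds the derivatives of the right side of order $i\le j$ in $(\zeta,\tau,\xi,\sigma)$ by $C_\theta\mathcal I_i(|t|^+)$.

We have $\mathcal I_i\le C$ for $i<j$ and for $i\le1$. Implicit differentiation therefore bounds the derivatives of $\zeta$ of order $j$ in $(\tau,\xi,\sigma)$ by $C_\theta\mathcal I_j(|t|^+)$. The same bound follows for the integrand. Differentiating in $\lambda$ instead, and using Lemma 3(c), gives the last estimate. ∎

### 3.4 The fixed point

**Proposition 5.** *Let $k\ge4$. For sufficiently small $\varepsilon_0>0$, the iterates $F^{(i)}=\Phi^iF_0$ converge to an admissible fixed point $F\in C^{k-1}(\Omega\times[-1,1])$. It satisfies $N_j[F](\infty)<\infty$ for $j\le k-1$.*

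*Proof.* **Step 1: weighted norms.** The function $W_\kappa(T)=\exp\big(\kappa\int_0^T\langle s\rangle^{-3/2}ds\big)$ is bounded, and
$$C(\theta+\varepsilon_0^2)W_\kappa(T^+)+C_\theta\int_0^{T^+}\langle s\rangle^{-3/2}W_\kappa\,ds\le\Big[C(\theta+\varepsilon_0^2)+\frac{C_\theta}\kappa\Big]e^{3R\kappa\varepsilon_0}W_\kappa(T).$$
The right side is at most $\frac12W_\kappa(T)$ if we choose first $\theta$ small, then $\kappa$ large, and then $\varepsilon_0$ small.

Put
$$d(F,F')=\sup_T\frac{N_*[F-F'](T)}{W_{\kappa_*}(T)},\qquad\|F\|_j=\sup_T\frac{N_j[F](T)}{W_{\kappa_j}(T)}.$$
For suitable $\kappa_*$ and $\kappa_j$, Lemma 4 gives, for admissible fields,
$$d(\Phi F,\Phi F')\le\tfrac12d(F,F'),\qquad\|\Phi F\|_j\le C_j+\tfrac12\|F\|_j\quad(2\le j\le k).\tag{3.5}$$
The constants $\kappa_j,C_j$ are chosen successively, assuming $\|F\|_i\le2C_i$ for $2\le i<j$. They are independent of $\varepsilon_0$ once it is small.

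The field $F_0$ satisfies $\|F_0\|_j\le2C_j$. To see this, take $\varepsilon_0=0$, so that $T^+=T$ and $\Phi F_0=F_0$. Then (3.5) also holds with the suprema restricted to any bounded range of $T$, where they are finite. Absorb the last term and use induction on $j$.

Thus $\|F^{(i+1)}\|_j\le2C_j$ for $2\le j\le k$, as long as $F^{(0)},\dots,F^{(i)}$ are admissible.

**Step 2: the iterates stay admissible.** Apply Lemma 4 to $F_0$ with $j=1$ and $\varepsilon_0=\varepsilon_*$. This gives
$$|\partial_\varepsilon\Phi_\varepsilon F_0|\le C\langle t\rangle^{-2+\eta},\qquad|\partial_\varepsilon\Phi^{\rm far}_\varepsilon F_0|\le C_\theta\langle t\rangle^{-2}.$$
For general $\varepsilon_0$, therefore, $d(\Phi F_0,F_0)\le C\varepsilon_0$. If $F^{(0)},\dots,F^{(i)}$ are admissible, (3.5) gives $d(F^{(i)},F_0)\le2C\varepsilon_0$.

For any $\theta\in(0,1]$, write
$$F^{(i+1)}-F_0=\Phi^{\rm near}_\varepsilon F^{(i)}-\Phi_0^{\rm near}F_0+(\Phi_\varepsilon^{\rm far}F^{(i)}-\Phi_\varepsilon^{\rm far}F_0)+(\Phi_\varepsilon^{\rm far}F_0-\Phi_0^{\rm far}F_0).$$
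Estimate the two near terms separately, using Lemma 4 with $j=0$. We obtain
$$N_0[F^{(i+1)}-F_0]\le\inf_\theta\big[C(\theta+\varepsilon_0^2)+C_\theta\varepsilon_0\big].$$
The right side is independent of $i$ and tends to $0$ with $\varepsilon_0$.

Apply the inequality $\|\psi\|_{C^1}^2\le C\|\psi\|_{C^0}\|\psi\|_{C^2}$ to $\psi=\langle t\rangle^2(F^{(i+1)}-F_0)$, on pieces of the $(\tau,\xi,\sigma)$-cylinder of unit length in $\tau$. By Step 1 the $C^2$ norm is $O(\langle t\rangle^{2\eta})$. Hence $N_1[F^{(i+1)}-F_0]$ also tends to $0$ with $\varepsilon_0$, uniformly in $i$. For small $\varepsilon_0$ both quantities are at most $1$, so $F^{(i+1)}$ is admissible.

**Step 3: convergence.** The iterates are Cauchy for $d$ and locally bounded in $C^k$. They therefore converge locally in $C^{k-1}$. The limit inherits the bounds and is a fixed point by (3.5). ∎

For each fixed $\varepsilon$, the iterates themselves do not depend on $k,\eta,M_0,M_1$ or $\varepsilon_0$. All choices thus give the same solution for small $\varepsilon$. Extend $F$ outside $\Omega$ by (2.2). We obtain a solution on a neighbourhood of $I$, with $\Lambda=R$.

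Taking $k$ large and $k\eta\le\delta$ proves Theorem 1(i), except for the vanishing of the first-order term of $f$. That is shown in §4.2.

The uniqueness statement of Theorem 2 also follows. Our family has the stated bounds, because $M_0$, and hence $R$, can be taken arbitrarily large.

Let $F'$ be another such family. Its characteristics from $Z$ must be controlled on a region of fixed size, so we use the support bound $\Lambda$ of the family, which as in Theorem 1 is understood to be independent of $c$. Choose $R\ge2\Lambda$ large enough for both families, and let $M$ bound both fields on the corresponding $\Omega$. Multiply both fields by a smooth cutoff in $\xi$ that equals $1$ for $|\xi|\le R/2$ and vanishes for $|\xi|\ge R$. This does not change the motion of the matter, so both cut-off fields are fixed points of $\Phi$ followed by multiplication by the cutoff.

Regarded as independent of $\sigma$, they are admissible for $k=1$, $\eta=\frac12$ and suitable $M_0,M_1$ independent of $c$. The contraction estimate in (3.5) holds for each fixed $\sigma$, and the cutoff does not increase $d$. The two fields therefore agree on the matter for large $c$, and so the solutions coincide.

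**Remark 6.** This section uses only the support of $h^\circ$, its value at $\varepsilon=0$, and its $C^k$ bound in $(x,v,\varepsilon)$. It applies unchanged if we set $\varepsilon=0$ in the equations and take $h^\circ=f^\circ+\varepsilon\psi$, uniformly over smooth $\psi$ supported in $Z$ with $\|\psi\|_{C^4}\le1$. The fixed point then solves Vlasov–Poisson, and Lemma 3(b) gives (D). This is the stability claimed in §1.3.

## 4. The radiation

### 4.1 The expansion

Consider the point $(u+\varepsilon r,r\omega)$. The source points in (2.2) satisfy $|s-u|\le|\varepsilon||y|\le\langle s\rangle/8$. Hence
$$\tfrac12\le\langle s\rangle/\langle u\rangle\le2,\qquad|y|\le2R\langle u\rangle.\tag{4.1}$$
The same holds for source points on the plane $s=u+\varepsilon\omega\cdot y$. By (2.2), the radiation field is
$$\mathcal F:=\lim_{r\to\infty}rF(u+\varepsilon r,r\omega)=\varepsilon^2\mathcal A,\qquad\mathcal A=\int J(u+\varepsilon\omega\cdot y,y,\omega)\,dy.$$
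Lemma 3(b), Proposition 5 and (4.1) give
$$|\partial_\varepsilon^j\mathcal A|\le C\langle u\rangle^{-2+j\eta},\qquad j\le k-1.\tag{4.2}$$

We also use the description of $\mathcal F$ from [1, 2]. Put
$$\Sigma[\psi]=\partial_u\int\psi(u+\varepsilon\omega\cdot y,y)\,dy.$$
As $r\to\infty$, $r\partial_tG\psi\to\Sigma[\psi]$. After an integration by parts, also $r\nabla G\psi\to-\varepsilon\omega\Sigma[\psi]$. For (M), the continuity equation gives $\Sigma[\rho]=\varepsilon\omega\cdot\Sigma[\mathbf j]$. Writing $\Sigma=\Sigma[\mathbf j]$ for (M) and $\Sigma=\Sigma[\mu]$ for (N), we find
$$\begin{aligned}\text{(M)}\quad&\mathcal F=\varepsilon^2\big(\omega\times(\omega\times\Sigma),\,-\omega\times\Sigma\big),&&\mathcal P=\frac{\varepsilon^3}{4\pi}|\omega\times\Sigma|^2,\\ \text{(N)}\quad&\mathcal F=\varepsilon\Sigma\,(-\omega,1),&&\mathcal P=\frac\varepsilon{4\pi}\Sigma^2.\end{aligned}\tag{4.3}$$
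In both cases
$$\mathcal P=\frac c{8\pi}|\mathcal F|^2=\frac{\varepsilon^3}{8\pi}|\mathcal A|^2.$$
Taylor's theorem and (4.2), with $k>n$ and $k\eta\le\delta$, prove the estimates in Theorem 1(ii).

### 4.2 The coefficients

Since (ii) already provides uniform remainders, we may identify the coefficients at a fixed $u\in I$.

Let $f_l$ be the Taylor coefficients of $f$ in $\varepsilon$, and let $\rho_l=\sum q_a\int f_{l,a}\,dp$. Differentiate the equations at $\varepsilon=0$, using the Taylor expansion
$$G\psi\sim\sum_{i\ge0}\frac{(-\varepsilon)^i}{i!}\,|x|^{i-1}*\partial_t^i\psi.$$
For $l\ge1$ this gives $f_l(0)=0$ and
$$(\partial_t+p\cdot\nabla_x+e_aE_0\cdot\nabla_p)f_{l,a}\mp e_a\nabla(|x|^{-1}*\rho_l)\cdot\nabla_pf_{0,a}=\mathcal T_{l,a},$$
where $\mathcal T_l$ depends only on $f_0,\dots,f_{l-1}$. By Gronwall's lemma in $L^\infty$, this linear problem has at most one solution that is compactly supported on bounded time intervals. So all $f_l$ are determined by $f_0$, and by (4.3) so are all $\mathcal P^{(l)}$.

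The term $i=1$ in $G$ is independent of $x$, and every other correction to the Vlasov equation carries a factor $\varepsilon^2$. Thus $\mathcal T_1=0$ and $f_1=0$, which completes (i). For (M), $f_2$ is the Darwin correction of [3], with
$$\mathcal T_{2,a}=\tfrac12|p|^2p\cdot\nabla_xf_{0,a}+e_a\Big[\tfrac12\nabla(|x|*\partial_t^2\rho_0)+|x|^{-1}*\partial_t\mathbf j_0-p\times\big(\nabla\times(|x|^{-1}*\mathbf j_0)\big)\Big]\cdot\nabla_pf_{0,a}.$$

For the exact source $\psi=\mathbf j$ or $\psi=\mu$, Taylor expansion in time gives
$$\Sigma=\sum_{l=0}^3\varepsilon^l\Sigma_l+O(\varepsilon^4),\qquad\Sigma_l=\frac1{l!}\partial_u^{l+1}\int(\omega\cdot y)^l\psi(u,y)\,dy.$$
Each $\Sigma_l$ has parity $(-1)^l$ in $\omega$. Because $f_1=0$, it equals its Newtonian value up to $O(\varepsilon^2)$.

A bar will denote the mean over $S^2$. We use
$$\overline{\omega_i\omega_j}=\tfrac13\delta_{ij},\qquad\overline{\omega_i\omega_j\omega_k\omega_l}=\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$
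For symmetric trace-free $Q$ these give $\overline{(\omega\cdot Q\omega)^2}=\frac2{15}|Q|^2$ and $\overline{|\omega\times Q\omega|^2}=\frac15|Q|^2$.

**The system (M).** By parity,
$$P=\varepsilon^3\Big[\tfrac23|\Sigma_0|^2+\varepsilon^2\,\overline{|\omega\times\Sigma_1|^2}+2\varepsilon^2\,\Sigma_0\cdot\overline{\Sigma_2-(\omega\cdot\Sigma_2)\omega}\Big]+O(\varepsilon^7).\tag{4.4}$$
The continuity equation and the formulas for the means give
$$\Sigma_0=\ddot D+\varepsilon^2\ddot D_2+O(\varepsilon^3),$$
$$\omega\times\Sigma_1=\omega\times\big(\tfrac16\dddot Q\omega+\ddot{\mathsf m}\times\omega\big)+O(\varepsilon^2),$$
$$\overline{\Sigma_2-(\omega\cdot\Sigma_2)\omega}=\tfrac1{15}\partial_u^3\int\big(2|y|^2\mathbf j-(y\cdot\mathbf j)y\big)dy=-\tfrac23\dddot{\mathsf a}+O(\varepsilon^2).$$
The cross term between $Q$ and $\mathsf m$ has mean zero, because $Q$ is symmetric. This proves (1.1), and (4.3) gives $\mathcal P^{(3)}$.

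If all $e_a$ are equal, then $\dot D$ and $\mathsf m$ are multiples of the conserved momentum and angular momentum. Hence $\Sigma_0=O(\varepsilon^2)$ and $\ddot{\mathsf m}=0$, and (4.4) reduces to (1.2).

**The system (N).** Let $U_0=|x|^{-1}*\rho_0$ and $\mathcal V=-\frac12\int\rho_0U_0$. Conservation of Newtonian mass gives $U=U_0+O(\varepsilon^2)$, locally and with derivatives. The energy and virial identities are
$$\dot K=\int\mathbf j_0\cdot\nabla U_0=\int\rho_0\,\partial_tU_0=-\dot{\mathcal V},\qquad\partial_t^2\int|x|^2\rho_0=4K+2\mathcal V.$$
Integrating (2.1) gives
$$\Sigma_0=-\varepsilon^2\iint\big[(1+\varepsilon^2|v|^2)\partial_tU+2v\cdot\nabla U\big]h=-3\varepsilon^2\dot K+O(\varepsilon^4).$$
Conservation of Newtonian momentum gives $\Sigma_1=O(\varepsilon^2)$. The virial identity gives $\Sigma_2=\frac16\omega\cdot\dddot Q\omega+\frac13\dot K+O(\varepsilon^2)$. Therefore
$$\Sigma=\varepsilon^2\big(\tfrac16\omega\cdot\dddot Q\omega-\tfrac83\dot K\big)+\varepsilon^3\,(\text{a function odd in }\omega)+O(\varepsilon^4).\tag{4.5}$$
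Insert this in (4.3). The term of order $\varepsilon^6$ is odd and has mean zero. This gives (1.3) and completes (iv).

### 4.3 Finite radius

Write $F=F^H+F^J$ for the two terms of (2.2). Let $r\ge c\langle u\rangle$ and $x=r\omega$. By (4.1),
$$\frac r{|x-y|}=1+O\Big(\frac{\langle u\rangle}r\Big),\qquad\mathbf n=\omega+O\Big(\frac{\langle u\rangle}r\Big),\qquad s=u+\varepsilon\omega\cdot y+O\Big(\frac{\varepsilon\langle u\rangle^2}r\Big).$$
Lemma 3(b) with $j\le1$ gives $rF^J=\mathcal F+O(\varepsilon^2/r)$. Since $\langle u\rangle/r\le\varepsilon$, we also have $A_a(\mathbf n,\varepsilon v)=(\pm q_a\omega,0)+O(\varepsilon)$. Hence, uniformly in $u$,
$$rF=\mathcal F+r^{-1}(\kappa\omega,0)+O(\varepsilon/r),$$
where $\kappa$ is a bounded scalar function.

For (M), the radial term drops out of $\omega\cdot(E\times B)$, and $\mathcal F=O(\varepsilon^2)$. Thus
$$\mathcal P_r-\mathcal P=O(\varepsilon^2r^{-1}+\varepsilon r^{-2})=O(\varepsilon^2r^{-1}).$$
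For (N), (4.3) and (4.5) show that $\mathcal A$ vanishes at $\varepsilon=0$. By (4.2), $\mathcal F=O(\varepsilon^3)$ uniformly for $u\in I$. Thus $\mathcal P_r-\mathcal P=O(\varepsilon^2r^{-1}+r^{-2})$.

This proves (iii) and completes Theorem 1. ∎

### 4.4 Proof of Theorem 2

Uniqueness, among families with $\Lambda$ independent of $c$, was proved in §3.4. The expansion of $\int P\,du$ follows by integrating (ii). It remains to prove the energy identity for fixed $c$.

With $r=|x|$ and $u=t-\varepsilon r$, Lemma 3(b) and (4.1) give, everywhere,
$$|F^H|\le\frac C{(\langle u\rangle+r)^2},\qquad|F^J|\le\frac C{\langle u\rangle^2(\langle u\rangle+r)}.$$
In both systems the field energy density is $|F|^2/8\pi$, and the local energy conservation law holds [1, §1]. By these bounds, the flux through large spheres tends to zero on bounded time intervals. So $\mathcal E(t)+\|F(t)\|_2^2/8\pi$ is constant.

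Since $\langle u\rangle+r\ge(|t|+r)/2$, we have $\|F^H(t)\|_2\to0$ as $|t|\to\infty$. Substituting $r=c(t-u)$ gives
$$\|F^J(t)\|_2^2=c\int_{-\infty}^t\int_{S^2}|rF^J(u+\varepsilon r,r\omega)|^2\,d\omega\,du.$$
The integrand is at most $C\langle u\rangle^{-4}$. The integral therefore tends to $0$ as $t\to-\infty$. By dominated convergence, it tends to $c\iint|\mathcal F|^2=8\pi\int P\,du$ as $t\to+\infty$. ∎

For (N), every nonzero datum satisfying (D) on $\mathbb R$ loses energy of order exactly $c^{-5}$. Indeed, $\mathcal V<0$ and $\mathcal V(t)\to0$, so $\dot K$ is not identically zero.

## 5. Proof of Theorem 3

Let $(h',F')$ be the given solution. Let $(h,F)$ be the solution of Theorem 1 for $I=[-T-1,T+1]$. On $I$, both distributions are uniformly bounded, have bounded velocities, and are supported in a fixed ball $\mathcal B=\{|x|\le R_1\}$.

For large $c$, all backward cones used below meet the matter only at times in $I$. The proof of Lemma 1 uses the equation only at those times, so (2.2) applies to $F'$.

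**Step 1: $F'$ is uniformly bounded.** Let $|t|\le T+\frac78$. On $\mathcal B$, the field $F'(t)$ is unchanged if its sources are cut off before time $t-C\varepsilon$. The energy inequality for $(\varepsilon^2\partial_t^2-\Delta)G\psi=4\pi\psi$ reads
$$\frac d{dt}\|(\varepsilon\partial_t,\nabla)G\psi\|_2\le4\pi c\,\|\psi\|_2.$$
Applied to the cut-off sources, it gives $\|F'(t)\|_{L^2(\mathcal B)}\le C$.

By (2.2), $|F'|\le C+C\varepsilon^2G(1_{\mathcal B}|F'|)$ on $\mathcal B$. The kernel of $G^2$ is $2\pi c\,1_{\{t>\varepsilon|x|\}}$. Inserting the inequality into itself once gives, for $|t|\le T+\frac34$ and $x\in\mathcal B$,
$$|F'(t,x)|\le C+C\varepsilon^3\int_{t-4R_1\varepsilon}^t\|F'(s)\|_{L^1(\mathcal B)}\,ds\le C.$$

**Step 2: the two solutions are exponentially close.** Put
$$\varphi(s)=\sup_{|t|\le s,\ x\in\mathcal B}|F'-F|.$$
Subtract the two equations (2.1) and integrate along the characteristics of $F'$. Only derivatives of $h$, and not of $h'$, appear in the source. With Step 1 this gives
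$$\|(h'-h)(t)\|_\infty\le C\int_0^{|t|}\varphi.$$
For $s+2R_1\varepsilon\le T+\frac34$, (2.2) now yields
$$\varphi(s)\le C\varepsilon^2\varphi(s+2R_1\varepsilon)+C\int_0^{s+2R_1\varepsilon}\varphi\le C\varepsilon\,\varphi(s+2R_1\varepsilon)+C\int_0^s\varphi.$$
Since $\varphi$ is nondecreasing, Gronwall's lemma gives $\varphi(s)\le C\varepsilon\,\varphi(s+2R_1\varepsilon)$. Iterating $\lfloor c/(8R_1)\rfloor$ times, we obtain for large $c$
$$\varphi(T+\tfrac12)\le C(C\varepsilon)^{\lfloor c/(8R_1)\rfloor}\le e^{-2c}.$$

Finally, apply (2.2) at $(u+\varepsilon r,r\omega)$ with $|u|\le T$ and $r\ge2R_1$. It gives $r|F'-F|\le Ce^{-2c}$ and $r|F|\le C$. The two fluxes $\mathcal P_r$, and their limits, therefore differ by $O(e^{-c})$. Statements (ii)–(iv) transfer from $(h,F)$ to $(h',F')$. ∎
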